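\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Higg}{\mathrm{Higg}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
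\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\setcounter{secnumdepth}{3}
\setcounter{tocdepth}{1}

\title{Counting tame rank 2 local systems on a curve without the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Yu counted the Frobenius-fixed irreducible $\ell$-adic local systems of rank $2$, with arbitrary prescribed tame monodromy, on a punctured curve over a finite field. He expressed the answer through Higgs bundles and deduced Deligne's conjectures in this case. We give a short proof of his theorem. Once the Langlands correspondence has been applied, the main tools are the Riemann--Roch theorem and B\'ezout's identity for Laurent polynomials. The proof also gives a closed formula in terms of the zeta function of the curve, valid in every characteristic.
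\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over a finite field $\Fq$ of characteristic $p$, and let $\ell\neq p$ be a prime. Drinfeld \cite{Dr} counted the irreducible $\ell$-adic local systems of rank $2$ on $X\otimes\ov{\mathbb F}_q$ that are fixed by the $k$-th power of Frobenius. As a function of $k$, his answer has the same form as the number of points of a variety. Deligne \cite{De} conjectured that this remains true in any rank and with prescribed local monodromies.

The conjecture was proved by Arinkin for generic split semisimple monodromies (see \cite{De}), and by Deligne--Flicker \cite{DF} and Flicker \cite{Fl} in unipotent cases. Yu proved it in any rank in the unramified case \cite{Y1} and in the generic regular semisimple case \cite{Y2}. In \cite{Y3} he treated all tame monodromies in rank $2$, with explicit identities involving Higgs bundles. More recently, Abe and Yu \cite{AY} obtained a fixed point formula in any rank on a $p$-adic moduli space of connections. They leave open its relation with Higgs bundles, so it does not give these identities.

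The proof in \cite{Y3} evaluates the noninvariant Arthur--Selberg trace formula. On the spectral side it computes twisted traces and the continuous spectrum, and arrives at thirteen cases. On the geometric side it passes to a trace formula for the Lie algebra, by means of Springer's hypothesis. The dependence on $k$ is then controlled by the cohomology of Hitchin moduli spaces and by congruences for Ramanujan sums.

In this article we prove the same theorem without these tools, and without using any result of \cite{Y1,Y2,Y3}. We keep the first step of \cite{Y3}, which turns the problem into one about cusp forms of a given type under $GL_2(\OO)$, and its idea of working in degree $1$. The rest consists of three counts.
\begin{enumerate}
\item Cusp forms are the kernel of the constant term map on a finite-dimensional space of functions on vector bundles. After multiplication by an $L$-function, the image of this map becomes a space of Laurent polynomials, described by a symmetry and a bound on the degree. This gives the rank of the map (Section \ref{spec}).
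\item The dimension of the source of that map, and the number of Higgs bundles, are computed one Harder--Narasimhan type at a time. Both are values of the same linear form $\Phi$ on polynomials (Section \ref{geom}).
\item The dependence on $k$ is read off from characteristic polynomials of permutations (Section \ref{final}).
\end{enumerate}

Several of the ideas have earlier sources. Computing dimensions of spaces of cusp forms over function fields by counting independent cuspidality conditions goes back at least to Harder, Li and Weisinger \cite{HLW}. Arinkin's argument counts bundles with their automorphisms, in a situation where there is no constant term. The link between such counts and Higgs bundles through Serre duality is developed in \cite{Sc,DGT}. The shape of $\Phi$ is familiar from the computations of Betti numbers by Hitchin \cite{Hi} and Boden--Yokogawa \cite{BY}. The external results that we use are classical, and each is stated where it is needed. They are the Langlands correspondence and the basic representation theory of $GL_2$, Weil's theorems on abelian $L$-functions, and the Harder--Narasimhan count of stable bundles.

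\subsection{Main results}
\subsubsection{}
Let $S$ be a finite set of closed points of $X$. A bar denotes base change to $\ov{\mathbb F}_q$, and $\Fr$ is the Frobenius endomorphism of $\ov X$. For each $x\in\ov S$, fix a tame $\ov{\mathbb Q}_\ell$-local system $\RR_x$ of rank $2$ on the punctured disc at $x$. Let $\varepsilon_x(1),\varepsilon_x(2)$ be the eigenvalues on $\RR_x$ of a fixed generator of the tame inertia group $\widehat{\mathbb Z}^{p'}(1)$. We assume throughout that
\begin{equation}\label{hyp}
\Fr^*\RR_{\Fr(x)}\cong\RR_x\quad(x\in\ov S),\qquad\qquad \prod_{x\in\ov S}\varepsilon_x(1)\varepsilon_x(2)=1 .
\end{equation}
Let $E_2(\RR)$ be the set of isomorphism classes of irreducible rank $2$ local systems on $\ov X-\ov S$ with local monodromies $\RR_x$. The first condition makes $\Fr^*$ act on this set. Without the second, the set is empty \cite[2.10]{De}.

A function of $k\geq1$ is \emph{of Lefschetz type} if it is a $\mathbb Z$-linear combination of functions $k\mapsto\lambda^k$ with $\lambda$ a $q$-Weil integer. Such functions form a ring.

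Write $S=S_s\sqcup S_u\sqcup S_{cr}$ according as the monodromy is scalar, is not semisimple, or has two distinct eigenvalues. Let $S_{u,k}$ and $S_{cr,k}$ be the sets of closed points of $X_k=X\otimes\mathbb F_{q^k}$ above $S_u$ and $S_{cr}$. Degrees on $X_k$ are taken over $\mathbb F_{q^k}$.

Let $\widetilde S$ be the set of pairs $(x,\varepsilon)$ with $x\in\ov S_{cr}$ and $\varepsilon$ an eigenvalue of $\RR_x$. It carries the permutation $\tau:(\Fr(x),\varepsilon)\mapsto(x,\varepsilon^q)$. For $v\in S_{cr,k}$, put $e_v=1$ if $\tau^{k\deg v}$ fixes the two pairs above a geometric point of $v$, and $e_v=-1$ if it exchanges them. For $k=1$, these two cases define a partition $S_{cr}=S_r\sqcup S_c$.

\subsubsection{}
Let $P_\RR$ be the set of families $(\varepsilon_x)_{x\in\ov S}$, with $\varepsilon_x$ an eigenvalue of $\RR_x$, such that $\prod_x\varepsilon_x=1$. It carries the permutation $\Fr^*:(\varepsilon_x)\mapsto(\varepsilon_{\Fr(x)}^q)$. This commutes with the involution $\sigma$ that replaces each $\varepsilon_x$ by the other eigenvalue. Let $c(k)$ and $b(k)$ be the numbers of fixed points of $\Fr^{*k}$ and of $\sigma\Fr^{*k}$ on $P_\RR$. Put
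\[\Pic(k)=|\Pic^0_X(\mathbb F_{q^k})|,\qquad \Pic^{(2)}(k)=|S^2\Pic^0_X(\mathbb F_{q^k})|=\tfrac12\big(\Pic(k)^2+\Pic(2k)\big).\]
When $S_u\neq\emptyset$, we also need four periodic functions:
\begin{itemize}
\item $\alpha(k)=|\ov S_u|$ if $S_{u,k}$ is a single point, and $\alpha(k)=0$ otherwise;
\item $\beta(k)=2^{|S_{u,k}|-1}$ if all points of $S_{u,k}$ have odd degree, and $\beta(k)=0$ otherwise;
\item $\gamma(k)=(-1)^{|S_{u,k}|}$ and $\omega=\frac12\big(\alpha+(-1)^{|\ov S_u|}\beta\big)$.
\end{itemize}

\subsubsection{}
A \emph{residue datum} $o$ is a family of monic separable quadratic polynomials $o_v$ over the residue fields of the points $v\in S_{cr}$. We require that $o_v$ be split for $v\in S_r$ and irreducible for $v\in S_c$, and that the roots at all the points of $\ov S_{cr}$ add up to $0$. If $p\neq2$, such a datum exists, since one can take each $o_v$ without linear term.

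Let $\Omega$ be the canonical bundle and let $V\subseteq S_{u,k}$. Consider the triples $(\E,\varphi,(L_v)_{v\in V})$ on $X_k$ of the following kind:
\begin{itemize}
\item $\E$ is a vector bundle of rank $2$ and degree $1$, and $\varphi:\E\to\E\otimes\Omega(S_{cr,k}+V)$ is a morphism;
\item at the points of $S_{cr,k}$, the characteristic polynomial of the residue of $\varphi$ is given by $o$;
\item at $v\in V$, the residue kills the line $L_v\subset\E_v$ and has image contained in it.
\end{itemize}
A triple is \emph{stable} if $\varphi$ preserves no line subbundle of positive degree. Let $M^1_V(o)(\mathbb F_{q^k})$ be the set of isomorphism classes of stable triples. It is the set of rational points of the moduli space considered in \cite{Y3}; we shall not need that space. Put
\begin{equation}\label{defHigg}
\Higg_\RR(k)=\sum_{V\subseteq S_{u,k}}(-2)^{|S_{u,k}-V|}\,q^{-k(4g-3+|\ov V|+|\ov S_{cr}|)}\,|M^1_V(o)(\mathbb F_{q^k})| .
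\end{equation}

Let $\nu(k)$ be the number of stable bundles of rank $2$ and degree $1$ on $X_k$. Let $s_j(k)$ be the number of effective divisors of degree $j$ on $X_k$, so that $s_j(k)=0$ for $j<0$. Define a linear form $\Phi_k:\mathbb Z[t]\to\mathbb Z$ and a polynomial $Q_k$ by
\[\Phi_k(t^j)=q^{kj}\nu(k)+\Pic(k)\sum_{n>0\text{ odd}}s_{2g-2+j-n}(k),\]
\[Q_k(t)=\prod_{v\in S_{cr,k}}(t^{\deg v}+e_v)\prod_{v\in S_{u,k}}(t^{\deg v}-1).\]

\subsubsection{}
The following statement contains the main theorem of \cite{Y3}.

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}
\item For every residue datum $o$ and every $k\geq1$, we have $\Higg_\RR(k)=\Phi_k(Q_k)$.
\item For every $k\geq1$, we have
\[|E_2(\RR)^{\Fr^{*k}}|=\Phi_k(Q_k)-\Err(k),\]
where $\Err$ is the following function.
\begin{enumerate}
\item[i.] If $S_{cr}=S_u=\emptyset$:\quad $c\,\big((g-1)\Pic^2+\Pic\big)$.
\item[ii.] If $S_{cr}=\emptyset$ and $S_u\neq\emptyset$:\quad $c\,\big((-1)^{|\ov S_u|+1}\beta\,\Pic^{(2)}+\gamma\,\Pic+\omega\,\Pic^2\big)$.
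\item[iii.] If $S_{cr}\neq\emptyset$, $S_u=\emptyset$ and $|\ov S_c|$ is even:\quad $\frac c2(2g-2+|\ov S_{cr}|)\,\Pic^2$.
\item[iv.] If $S_{cr}\neq\emptyset$, $S_u=\emptyset$ and $|\ov S_c|$ is odd:\quad $\big(\frac c2(2g-1+|\ov S_{cr}|)-\frac{c+b}2\big)\Pic^2+b\,\Pic^{(2)}$.
\item[v, vi.] If $S_{cr}\neq\emptyset$ and $S_u\neq\emptyset$:\quad $\frac12(c\alpha+\epsilon b\beta)\,\Pic^2-\epsilon b\beta\,\Pic^{(2)}$, where $\epsilon=(-1)^{|\ov S_c|+|\ov S_u|}$.
\end{enumerate}
\item The functions $k\mapsto|E_2(\RR)^{\Fr^{*k}}|$ and $k\mapsto\Phi_k(Q_k)$ are of Lefschetz type. So are $\alpha$, $\beta$, $\gamma$, $\omega$, $b$, $c$, $\frac12(c+b)$ and $\frac12(c\alpha\pm b\beta)$. If $|\ov S_r|$ is odd, then $b=0$ and $c/2$ is of Lefschetz type.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (2) and (3) involve no residue datum, and they hold for $p=2$ as well.

The introduction of the arXiv version of \cite{Y3} prints $2^{|V|}$ in the definition of $\Higg_\RR$, where \eqref{defHigg} has $2^{|S_{u,k}-V|}$. This is a misprint, and the exponent in \eqref{defHigg} is the one obtained in \cite[\S5.5]{Y3}. For example, take $\mathbb P^1$ with unipotent monodromy at four rational points. Then $\Phi_1((t-1)^4)=q-3$ and $\Err(1)=-3$, which gives the known answer $q$ \cite[\S7]{DF}. The other exponent would give $16q+51$.
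\end{remark}

We also recover the divisibility conjectured in \cite[6.3]{De} and proved in \cite{Y3}.

\begin{coro}\label{cor}
The quotient $|E_2(\RR)^{\Fr^{*k}}|/\Pic(k)$ is an integer, and it is a function of $k$ of Lefschetz type.
\end{coro}

\section{Notation}
In Sections \ref{lang}--\ref{geom} we take $k=1$. We write $b,c,\nu,\Phi$ for $b(1),c(1),\nu(1),\Phi_1$, and $h=\Pic(1)$. We fix an isomorphism $\ov{\mathbb Q}_\ell\cong\mathbb C$.

$\bullet$ $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise. We put $\delta=[S_{cr}=\emptyset]$.

$\bullet$ $F$ is the function field of $X$, $\A$ its ring of ad\`eles, and $\OO=\prod_v\OO_v$. At a place $v$ we have the maximal ideal $\wp_v=(\varpi_v)$ and the residue field $\kappa_v$, of cardinality $q_v$. The degree of an id\`ele is defined by $|y|=q^{\deg y}$. We fix an id\`ele $a$ of degree $1$, and we give $F\backslash\A$ and each $\OO_v$ volume $1$.

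$\bullet$ $G=GL_2$, and $B=TN$ is its upper triangular subgroup. We put $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\K_v=G(\OO_v)$, $\K=G(\OO)$ and $\K_v^+=\ker(\K_v\to G(\kappa_v))$.

$\bullet$ $G(\A)^1=\{x:\deg\det x=1\}$ and $\sgn(x)=(-1)^{\deg\det x}$. For $x\in N(\A)\diag(t_1,t_2)\K$, the \emph{height} of $x$ is $\hgt(x)=\deg t_1-\deg t_2$. It is odd on $G(\A)^1$.

$\bullet$ We fix a subset $V\subseteq S_u$ and put
\[R=S_{cr}\cup V,\qquad r=\deg R,\qquad d=2g-2+r,\qquad Q_{cr}(t)=\prod_{v\in S_{cr}}(t^{\deg v}+e_v).\]

$\bullet$ We fix an integer $m\geq1$ with $2m>2g-2+\deg S$.

\section{The Langlands correspondence and cusp forms of degree one}\label{lang}
In this section we express the number of local systems through the dimension of a space of cusp forms.

\subsection{Rank one}\label{rankone}
By local class field theory, a Frobenius-fixed family $(\varepsilon_x)_{x\in\ov S}$ of tame monodromies of rank $1$ amounts to a family of characters $\theta_v$ of $\kappa_v^\times$, $v\in S$. The product $\prod_x\varepsilon_x$ is the value of $\prod_v\theta_v$ at a generator of $\Fq^\times$ (see \cite[\S\S3, 6]{De}). Consider the exact sequence
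\[1\to\OO^\times/\Fq^\times\to F^\times\backslash\A^\times/a^{\mathbb Z}\to\Pic^0_X(\Fq)\to1 .\]
It shows that $\prod_v\theta_v$ has $h$ extensions to the middle group if $\prod_x\varepsilon_x=1$, and none otherwise. By global class field theory, these extensions correspond to the Frobenius-fixed local systems of rank $1$ on $\ov X-\ov S$ with monodromies $(\varepsilon_x)$.

\subsection{Rank two}\label{ranktwo}
We use the following standard results.

(A) Cuspidal automorphic representations $\pi$ of $G(\A)$ correspond bijectively to irreducible $\ell$-adic representations $\Sigma$ of rank $2$ of the Weil group of $F$, unramified almost everywhere. The bijection is compatible with twists and with the local correspondence at every place (Drinfeld; see \cite[VI.9, VII.5]{La}).

(B) The space of cusp forms on $G(F)\backslash G(\A)/a^{\mathbb Z}$ is the direct sum, with multiplicity one, of the $\pi$ whose central character is trivial on $a$. The components $\pi_v$ are infinite-dimensional, and the Whittaker model of $\pi$ is the restricted tensor product of their Whittaker models. For an additive character of conductor $\OO_v$, a non-zero spherical Whittaker function does not vanish at $1$ \cite{JL}.

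(C) Let $\pi_v$ be irreducible and infinite-dimensional. Then $\pi_v^{\K_v^+}\neq0$ if and only if the parameter of $\pi_v$ is tame. In that case the representation $\pi_v^{\K_v^+}$ of $G(\kappa_v)$ is determined by the action of inertia, as follows \cite[\S\S14, 33, 34]{BH}. Here $\mathrm{St}$ is the Steinberg representation of $G(\kappa_v)$.
\[\begin{array}{c|l|l}
&\text{action of inertia}&\pi_v^{\K_v^+}\\ \hline
(r)&\theta_1\oplus\theta_2,\text{ with }\theta_1\neq\theta_2\text{ characters of }\kappa_v^\times&\text{the principal series of }(\theta_1,\theta_2)\\
(c)&\theta\oplus\theta^{q_v},\text{ with }\theta\neq\theta^{q_v}\text{ a character of }\mathbb F_{q_v^2}^\times&\text{the cuspidal representation of }\theta\\
(s)&\theta\oplus\theta&(1\oplus\mathrm{St})\otimes(\theta\circ\det)\\
(u)&\theta\otimes(\text{non-trivial unipotent})&\mathrm{St}\otimes(\theta\circ\det)
\end{array}\]

We now define an irreducible representation $\rho=\bigotimes_v\rho_v$ of $\K$. For $v\in R$, let $\rho_v$ be the representation that the table attaches to $\RR$ at $v$. For $v\in S-R$, let $\rho_v=\theta\circ\det$, where $\theta$ is the character of inertia that occurs in $\RR$. For $v\notin S$, let $\rho_v$ be trivial. By \eqref{hyp} and \S\ref{rankone}, the scalars $\Fq^\times\subset\K$ act trivially on $\rho$.

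The representation of $T(\kappa_v)$ on $\rho_v^{N(\kappa_v)}$ is $(\theta_1,\theta_2)\oplus(\theta_2,\theta_1)$ for $v\in S_r$. It is zero for $v\in S_c$, and it is $(\theta,\theta)$ at the other points of $S$. Hence $\rho^{N(\OO)}$ is a sum of distinct characters of $T(\OO)$, one for each Frobenius-fixed choice of eigenvalues $(\varepsilon_x)$. By \S\ref{rankone},
\begin{equation}\label{jacquet}
\dim\rho^{T(\Fq)N(\OO)}=c .
\end{equation}

For $V'\subseteq S_u$, let $\RR^{V'}$ be obtained from $\RR$ by semisimplifying above $S_u-V'$. By (C), the space $\Hom_\K(\rho,\pi)$ has dimension $1$ if $\Sigma$ is unramified outside $S$ and has local monodromies $\RR^{V'}$ for some $V'\subseteq V$. Otherwise it is zero. We therefore put $\mathcal N(V)=\sum_{V'\subseteq V}|E_2(\RR^{V'})^{\Fr^*}|$. M\"obius inversion gives
\begin{equation}\label{mobius}
|E_2(\RR)^{\Fr^*}|=\sum_{V\subseteq S_u}(-1)^{|S_u-V|}\mathcal N(V).
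\end{equation}

\subsection{Cusp forms of degree one}
Let $\F$ be the space of functions $f:G(F)\backslash G(\A)^1\to\rho^\vee$ such that $f(xx_0)=\rho^\vee(x_0)^{-1}f(x)$ for $x_0\in\K$. Equivalently, $\F$ is the space of $\K$-maps from $\rho$ to scalar functions. The constant term of $f$ is $f_N(x)=\int_{F\backslash\A}f(n(y)x)\,dy$. Let $\F_\cusp$ be the kernel of $f\mapsto f_N$.

\begin{prop}\label{cuspdim}
We have $\dim\F_\cusp=\mathcal N(V)+\frac12[r\text{ odd}]\,\big(b\,\Pic(2)-\delta ch\big)$.
\end{prop}

We need a lemma on Whittaker functions. It replaces the appeal to \cite{PS} made in \cite{Y3}.

\begin{lemm}\label{whit}
If $\Hom_\K(\rho,\pi)\neq0$, then some function in the $\rho$-isotypic part of $\pi$ is non-zero at a point $x$ with $\deg\det x=d$.
\end{lemm}
\begin{proof}
Let $v\in R$. Let $\lambda$ be a non-zero Whittaker functional on $\pi_v$, for a character that is trivial on $\wp_v$ but not on $\OO_v$. We claim that $\lambda$ is non-zero on $\rho_v$.

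Put $t=\diag(\varpi_v,1)$, and $\lambda_i(\xi)=\lambda(t^i\xi)$ for $\xi\in\pi_v^{\K_v^+}$. Invariance of $\xi$ under $n(\wp_v)$ gives $\lambda_i=0$ for $i<0$. For $i>0$, let $\xi'$ be the average of $\xi$ over $N(\OO_v)$. Then $\lambda_i(\xi)=\lambda_i(\xi')$. Moreover $t\xi'$ is fixed by $\left(\begin{smallmatrix}1+\wp_v&\wp_v\\ \OO_v&1+\wp_v\end{smallmatrix}\right)\supset\K_v^+$, so $\lambda_i(\xi)=\lambda_{i-1}(t\xi')$. Hence, if $\lambda_0=0$, then all the $\lambda_i$ vanish. By the Iwasawa decomposition, the Whittaker function of every $\xi\in\pi_v^{\K_v^+}$ would then be zero, which is impossible. So $\lambda_0\neq0$. It vanishes on a summand $\theta\circ\det$, since $N(\OO_v)$ acts trivially there. The claim now follows from (C).

Let $\psi$ be a non-trivial character of $F\backslash\A$, with conductor $\wp_v^{-n_v}$ at $v$. Then $\sum n_v\deg v=2g-2$. Apply the claim at $v\in R$, and the last assertion of (B) to a twist of $\pi_v$ at $v\notin R$. We obtain at each place a $\rho_v$-isotypic $\psi_v$-Whittaker function that is non-zero at $x_v=\diag(\varpi_v^{-n_v-[v\in R]},1)$. The product of these functions is a Fourier coefficient of a $\rho$-isotypic cusp form in $\pi$. This form is therefore non-zero somewhere on $N(\A)(x_v)_v$, where $\deg\det$ equals $2g-2+r$.
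\end{proof}

\begin{proof}[Proof of Proposition \ref{cuspdim}]
Functions on $G(F)\backslash G(\A)^1$ are the functions on $G(F)\backslash G(\A)/a^{\mathbb Z}$ on which multiplication by $\sgn$ acts as $-1$. Group the $\pi$ with $\Hom_\K(\rho,\pi)\neq0$ into classes modulo the characters that factor through $\deg\det$. The members of a class whose central character is trivial on $a$ form a set $\{\pi,\pi\otimes\sgn\}$. By Clifford theory, $\pi\not\cong\pi\otimes\sgn$ if and only if $\Sigma$ is geometrically irreducible.

Suppose that $\pi\not\cong\pi\otimes\sgn$. Then $\sgn$ exchanges the lines $\Hom_\K(\rho,\pi)$ and $\Hom_\K(\rho,\pi\otimes\sgn)$, so the class contributes $1$ to $\dim\F_\cusp$. An irreducible local system on $\ov X-\ov S$ extends to the Weil group if and only if it is fixed by Frobenius, and the extension is unique up to twist. So there are $\mathcal N(V)$ such classes.

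Suppose that $\pi\cong\pi\otimes\sgn$. By multiplicity one, $\sgn$ acts on the line $\Hom_\K(\rho,\pi)$. By Lemma \ref{whit} it acts as $(-1)^d=(-1)^r$, so the class contributes $[r\text{ odd}]$. Here $\Sigma$ is induced from $F\otimes\mathbb F_{q^2}$. These classes thus correspond to the unordered pairs $\{\mathfrak L,\Fr^*\mathfrak L\}$, where $\mathfrak L$ has rank $1$, $\Fr^{*2}\mathfrak L\cong\mathfrak L\not\cong\Fr^*\mathfrak L$, and $\mathfrak L\oplus\Fr^*\mathfrak L$ has monodromies $\RR^\emptyset$. The last condition says that the monodromy of $\mathfrak L$ is one of the $b$ elements $\varepsilon\in P_\RR$ with $\Fr^*\varepsilon=\sigma\varepsilon$. By \S\ref{rankone} applied to $X_2$, each such $\varepsilon$ comes from $\Pic(2)$ systems fixed by $\Fr^{*2}$. Among all these systems, $\delta ch$ are fixed by $\Fr^*$. So there are $\frac12(b\,\Pic(2)-\delta ch)$ pairs.
\end{proof}

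\section{Spectral side: the rank of the constant term map}\label{spec}
\subsection{The main result of this section}
In Weil's dictionary, $G(F)\backslash G(\A)^1/\K$ is the set of bundles $\E$ of rank $2$ and degree $1$. Likewise $B(F)\backslash G(\A)^1/\K$ is the set of pairs $(\E,\LL)$ with $\LL$ a line subbundle, and the height of a pair is the degree of $\HH=\LL\otimes(\E/\LL)^{-1}$. A stable bundle has no subbundle of positive height, and an unstable bundle has exactly one.

Let $\F_m$ be the space of $f\in\F$ that vanish at all points of height $>2m$. Such functions are supported on a fixed finite set of bundles, so $\F_m$ is finite-dimensional.

\begin{theorem}\label{rank}
We have $\F_\cusp\subseteq\F_m$, and
\[\dim\F_m-\dim\F_\cusp=\Big(m+\frac d2\Big)ch^2+\Big(\frac12[r\text{ odd}]+[R=\emptyset]\Big)\delta ch .\]
\end{theorem}

Let $\B$ be the space defined like $\F$, but with functions on $T(F)N(\A)\backslash G(\A)^1$. Let $\F_c\subset\F$ be the subspace of functions supported on finitely many bundles. Let $\B_c\subset\B$ be the subspace of functions supported on finitely many heights. A function $\phi\in\B_c$ has compact support modulo $B(F)$, so
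\[\Eis\,\phi(x)=\sum_{\gamma\in B(F)\backslash G(F)}\phi(\gamma x)\]
defines an element of $\F_c$.

\begin{lemm}\label{image}
We have $\F_\cusp\subseteq\F_m$. The image of $\F_m$ under $f\mapsto f_N$ consists of those functions $(\Eis\,\phi)_N$, $\phi\in\B_c$, that vanish in heights $>2m$.
\end{lemm}
\begin{proof}
Let $x\in N(\A)\diag(t_1,t_2)\K$ have height $>2m$. The function $y\mapsto f(n(y)x)$ is invariant under $F+(t_1/t_2)\prod_v\wp_v^{[v\in S]}$. The quotient of $\A$ by this subgroup is $H^1(X,\HH(-S))$, which is zero because $\deg\HH(-S)>2g-2$. Hence $f_N(x)=f(x)$. So $f$ lies in $\F_m$ if and only if $f_N$ vanishes in heights $>2m$. In particular $\F_\cusp\subseteq\F_m$.

It remains to see that $\F_c=\F_\cusp\oplus\Eis(\B_c)$. The spaces $\F_c$ and $\F$ are the direct sum and the direct product of the same finite-dimensional spaces, indexed by the bundles. So the $L^2$ pairing identifies $\F$ with the full antilinear dual of $\F_c$. Unfolding gives $\langle\Eis\,\phi,f\rangle=\langle\phi,f_N\rangle$, so the annihilator of $\Eis(\B_c)$ in $\F$ is $\F_\cusp$. Thus $\Eis(\B_c)$ has codimension $\dim\F_\cusp<\infty$ in $\F_c$. It meets $\F_\cusp$ in $0$, because the pairing is positive definite.
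\end{proof}

\subsection{The constant term of $\Eis\,\phi$}
Let $\mathcal X$ be the set of pairs $\chi=(\chi_1,\chi_2)$ of characters of $F^\times\backslash\A^\times/a^{\mathbb Z}$ whose restriction to $T(\OO)$ occurs in $\rho^{N(\OO)}$. It is stable under $\chi\mapsto\chi^w=(\chi_2,\chi_1)$. By \S\ref{rankone} and \eqref{jacquet}, it has $ch^2$ elements, of which $\delta ch$ are fixed by this involution.

For $\chi\in\mathcal X$, Frobenius reciprocity gives a non-zero $\K$-equivariant function $\ff_\chi:G(\A)\to\rho^\vee$, unique up to a scalar, such that
\[\ff_\chi(n(y)tx)=|t_1/t_2|^{1/2}\chi(t)\,\ff_\chi(x),\qquad t=\diag(t_1,t_2).\]
In each height, decompose $\phi\in\B$ under the compact group of pairs of id\`ele classes of degree $0$. We obtain a unique expression $\phi(x)=\sum_{\chi\in\mathcal X}\phi_{\chi,\hgt(x)}\ff_\chi(x)$. We record the coefficients in the series
\[\phi_\chi(z)=\sum_{n\text{ odd}}\phi_{\chi,n}z^n .\]
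In this way $\B_c$ becomes the space of families, indexed by $\mathcal X$, of odd Laurent polynomials.

For a character $\eta$ of $F^\times\backslash\A^\times/a^{\mathbb Z}$, let $L(\eta,u)=\prod_v(1-\eta(\varpi_v)u^{\deg v})^{-1}$, the product being over the unramified places. Let $L^R(\eta,u)$ be the same product with the places of $R$ omitted. We use the following theorems of Weil \cite{We}.

(D) If the conductor of $\eta$ has degree $f$, then $L(\eta,u)=\varepsilon(\eta)u^{2g-2+f}L(\eta^{-1},1/qu)$ for a constant $\varepsilon(\eta)$, and $\varepsilon(1)=q^{g-1}$. If $\eta\neq1$, then $L(\eta,u)$ is a polynomial. If $\eta=1$, it equals $P(u)/(1-u)(1-qu)$ for a polynomial $P$. The zeros of these polynomials have absolute value $q^{-1/2}$.

Applying the functional equation twice gives $\varepsilon(\eta)\varepsilon(\eta^{-1})=q^{2g-2+f}$. Put
\[\Delta_\chi(z)=z^d\,L^R(\chi_2/\chi_1,\;q^{-1}z^{-2}).\]

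\begin{prop}\label{CT}
The functions $\ff_\chi$ can be scaled so that the following holds. For $\phi\in\B_c$ and $\phi'=(\Eis\,\phi)_N$, we have in $\mathbb C((z^{-1}))$
\begin{equation}\label{key}
\Delta_\chi(z)\,\phi'_\chi(z)=\Delta_\chi(z)\,\phi_\chi(z)+\Delta_{\chi^w}(z^{-1})\,\phi_{\chi^w}(z^{-1}).
\end{equation}
\end{prop}
\begin{proof}
This is the classical computation of the intertwining operator. The Bruhat decomposition gives
\[\phi'(x)=\phi(x)+\int_\A\phi(wn(y)x)\,dy .\]
For $y\in F_v-\OO_v$ we have
\begin{equation}\label{iwa}
wn(y)=\begin{pmatrix}y^{-1}&-1\\0&y\end{pmatrix}\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix},
\end{equation}
and the last factor lies in $\K_v^+$. So for $y\in\A$ we have $\hgt(wn(y))=-2j(y)$, where $j(y)=\sum_v\max(0,-v(y_v))\deg v$. Define a power series $\mu_\chi(u)$ by
\[\int_\A\ff_{\chi^w}(wn(y)x_0)\,u^{j(y)}\,dy=\mu_\chi(u)\,\ff_\chi(x_0),\qquad x_0\in\K .\]
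The local computation below shows that the integral has this form. Since $wn(y)t=\diag(t_2,t_1)\,w\,n(t_2y/t_1)$, a change of variable gives
\begin{equation}\label{mellin}
\phi'_\chi(z)=\phi_\chi(z)+\mu_\chi(z^{-2})\,\phi_{\chi^w}(z^{-1}).
\end{equation}

We compute $\mu_\chi$. Choose $\ff_\chi|_\K$ to be a tensor product whose factor at $v$ depends only on $\chi|_{T(\OO_v)}$. Then $\mu_\chi$ is $q^{1-g}$ times a product of local factors. Put $\eta=\chi_2/\chi_1$. Its conductor is $\sum_{v\in S_r}v$. For $v\notin S_r$, put $u_v=\eta(\varpi_v)u^{\deg v}$.

By \eqref{iwa}, the integral over $F_v-\OO_v$ multiplies the factor of $\ff_{\chi^w}$ at $v$ by
\[\int_{F_v-\OO_v}|y|^{-1}\eta(y)^{-1}u^{j(y)}\,dy=\begin{cases}(1-q_v^{-1})\dfrac{u_v}{1-u_v},&v\notin S_r,\\ 0,&v\in S_r.\end{cases}\]
The integral over $\OO_v$ is the operator $q_v^{-1}I_v$, where $I_v\ff(x_0)=\sum_{y\in\kappa_v}\ff(wn(y)x_0)$.

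Suppose that $v\notin S_r$. Up to the twist by $\theta\circ\det$, the operator $I_v$ acts on functions on $\mathbb P^1(\kappa_v)$, by summing over all points other than the given one. So it equals $q_v$ on the constants and $-1$ on $\mathrm{St}$. The local factor is therefore
\[\frac{1-q_v^{-1}u_v}{1-u_v}\quad(v\notin R),\qquad\qquad\frac{u_v-q_v^{-1}}{1-u_v}\quad(v\in V).\]

Suppose that $v\in S_r$. Then the local factor is a constant, and $I_v$ intertwines two irreducible principal series. The composite of the two operators $I_v$ is the scalar $q_v\eta_v(-1)$, as one sees by applying it to a function supported on $B(\kappa_v)$ and evaluating at $1$. So the constants for $\chi$ and $\chi^w$ have product $q_v^{-1}\eta_v(-1)$.

Note that $\prod_{v\in S_r}\eta_v(-1)=\eta(-1)=1$. Multiplying the local factors, we get
\[\mu_\chi(u)=C'_\chi\,\frac{L(\eta,u)\prod_{v\in V}u_v(1-q_v^{-1}u_v^{-1})}{L^R(\eta,u/q)},\]
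where $C'_\chi C'_{\chi^w}=q^{2-2g-\deg S_r}$, and $C'_\chi=q^{1-g}$ if $\eta=1$. By (D), this becomes
\[\mu_\chi(u)=C_\chi\,u^d\,\frac{L^R(\eta^{-1},1/qu)}{L^R(\eta,u/q)},\]
where $C_\chi C_{\chi^w}=1$, and $C_\chi=1$ if $\chi=\chi^w$. After rescaling one function in each pair $\{\ff_\chi,\ff_{\chi^w}\}$ with $\chi\neq\chi^w$, all the $C_\chi$ equal $1$. Then $\mu_\chi(z^{-2})=\Delta_{\chi^w}(z^{-1})/\Delta_\chi(z)$, and \eqref{mellin} gives \eqref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{rank}}
By Lemma \ref{image}, we must find the dimension of the space of families $(\phi'_\chi)$, given by \eqref{key}, in which all exponents are at most $2m-1$. This space is a direct sum over the orbits $\{\chi,\chi^w\}$ in $\mathcal X$.

\emph{Suppose that $\chi\neq\chi^w$.} By (D), $\Delta_\chi$ and $\Delta_{\chi^w}$ are Laurent polynomials with highest term $z^d$. Their exponents are congruent to $d$ modulo $2$, and their zeros satisfy $|z|<1$. Hence $\Delta_\chi(z)$ and $\Delta_{\chi^w}(z^{-1})$ are coprime in $\mathbb C[z,z^{-1}]$. By B\'ezout's identity, the right-hand side $\Psi(z)$ of \eqref{key} runs through all Laurent polynomials with exponents congruent to $d+1$ modulo $2$. (One replaces $\phi_\chi$ and $\phi_{\chi^w}$ by their odd parts.) We have
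\[\phi'_\chi=\Psi(z)/\Delta_\chi(z),\qquad\phi'_{\chi^w}=\Psi(z^{-1})/\Delta_{\chi^w}(z).\]
So the bound on exponents holds if and only if those of $\Psi$ lie between $-(2m-1+d)$ and $2m-1+d$. The orbit contributes $2m+d$.

\emph{Suppose that $\chi=\chi^w$.} Then $R=V$, and
\[\Delta_\chi(z)=z^d\,\frac{P(q^{-1}z^{-2})\prod_{v\in V}\big(1-(qz^2)^{-\deg v}\big)}{(1-z^{-2})(1-q^{-1}z^{-2})}.\]
To clear the denominator, put $D=J\Delta_\chi$, where
\[J(z)=\begin{cases}z-z^{-1},&R\neq\emptyset,\\ (z-z^{-1})(1-q^{-1}z^2)(1-q^{-1}z^{-2}),&R=\emptyset.\end{cases}\]
Then $D$ is a Laurent polynomial with highest exponent $d'=d+1+2[R=\emptyset]$, and its exponents are congruent to $d'$ modulo $2$. If $R\neq\emptyset$, its zeros satisfy $|z|<1$. If $R=\emptyset$, they satisfy $|z|=q^{-1/4}$ or $|z|=q^{1/2}$. In both cases $D(z)$ and $D(z^{-1})$ are coprime. Since $J(z^{-1})=-J(z)$, equation \eqref{key} becomes
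\[D(z)\phi'_\chi(z)=D(z)\phi_\chi(z)-D(z^{-1})\phi_\chi(z^{-1}).\]
The right-hand side runs through all Laurent polynomials $\Psi$ with $\Psi(z^{-1})=-\Psi(z)$ and with exponents congruent to $d'+1$. Indeed, write such a $\Psi$ as $D(z)A_1(z)+D(z^{-1})A_2(z)$ with $A_1,A_2$ odd, and take $\phi_\chi(z)=\frac12(A_1(z)-A_2(z^{-1}))$. The bound on exponents says that those of $\Psi$ are at most $2m-1+d'$. So the orbit contributes
\[\Big\lceil\frac{2m-1+d'}2\Big\rceil=m+\frac d2+\frac12[r\text{ odd}]+[R=\emptyset].\]

Thus each of the $ch^2$ elements of $\mathcal X$ contributes $m+d/2$. Each of the $\delta ch$ fixed elements contributes in addition $\frac12[r\text{ odd}]+[R=\emptyset]$. \qed

\section{Geometric side: vector bundles and Hitchin bundles}\label{geom}
\subsection{The main result of this section}
We compute the two remaining quantities.

\begin{theorem}\label{count}
We have
\begin{align}
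\dim\F_m&=\Phi\big(Q_{cr}(t)\,t^{\deg V}\big)+mch^2,\label{countF}\\
|M^1_V(o)(\Fq)|&=q^{4g-3+r}\,\Phi\Big(Q_{cr}(t)\prod_{v\in V}(t^{\deg v}+1)\Big).\label{countM}
\end{align}
\end{theorem}

Both proofs run over the bundles $\E$ of rank $2$ and degree $1$. There are $\nu$ stable ones, each with automorphism group $\Fq^\times$.

An unstable $\E$ is in a unique way an extension $0\to\LL\to\E\to\MM\to0$ in which $\HH=\LL\otimes\MM^{-1}$ has positive degree $n$. The integer $n$ is odd. We call $(\LL,\MM)$ the \emph{type} of $\E$. Every $\HH$ of positive odd degree comes from $h$ types, so there are $h^2$ types for each $n$. Since isomorphisms preserve $\LL$, the bundles of a given type are:
\begin{itemize}
\item the split bundle, with automorphism group $T(\Fq)\ltimes H^0(\HH)$;
\item one bundle for each line in $H^1(\HH)$, with automorphism group $\Fq^\times\times H^0(\HH)$.
\end{itemize}

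Extend the signs $(e_v)_{v\in S_{cr}}$ to $R$ by choosing integers $e_v$ for $v\in V$. We shall take them equal to $0$ for \eqref{countF} and to $1$ for \eqref{countM}. For $W\subseteq R$, write $e_W=\prod_{v\in W}e_v$. Put
\[\Theta(\HH)=\sum_{W\subseteq R}e_{R-W}\,\frac{|H^0(\Omega\otimes\HH^{-1}(W))|-1}{q-1}.\]
The fraction is the number of effective divisors in the class $\Omega\otimes\HH^{-1}(W)$. Its sum over all $\HH$ of degree $n$ is $s_{2g-2+\deg W-n}(1)$, which vanishes if $n>2m$. The definition of $\Phi$ therefore gives
\begin{equation}\label{Phi}
\nu\prod_{v\in R}(q_v+e_v)+\sum_{(\LL,\MM)}\Theta(\HH)=\Phi\Big(\prod_{v\in R}(t^{\deg v}+e_v)\Big),
\end{equation}
where the sum may be restricted to the types with $n<2m$.

\subsection{Functions on bundles: proof of \eqref{countF}}
Take $e_v=0$ for $v\in V$. By the character table of $G(\kappa_v)$, for $v\in R$ the trace of $n(y)$ on $\rho_v$ is $q_v[y=0]+e_v$. For $v\notin R$ it is $1$. In particular,
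\[\dim\rho=\prod_{v\in R}(q_v+e_v),\qquad\dim\rho^{N(\OO)}=\prod_{v\in R}(1+e_v)=\sum_{W\subseteq R}e_{R-W}.\]

A bundle $\E$ that is stable, or that has $n<2m$, contributes $\dim\rho^{\Aut\E}$ to $\dim\F_m$. Here $\Aut\E$ acts through the fibres of $\E$ at $S$. So a stable bundle contributes $\dim\rho$.

Fix a type, and let $U$ be the image of $H^0(\HH)$ in $\prod_{v\in S}N(\kappa_v)$. Averaging the character of $\rho$ over $H^0(\HH)$ and applying Riemann--Roch, we find
\[\dim\rho^U=\sum_{W\subseteq R}e_{R-W}\,q^{\deg W}\frac{|H^0(\HH(-W))|}{|H^0(\HH)|}=\sum_{W\subseteq R}e_{R-W}\,\frac{|H^1(\HH(-W))|}{|H^1(\HH)|}.\]
This is the contribution of each non-split bundle.

For the split bundle, note that if $t\in T(\Fq)$ is not scalar, then every element of $t\prod_{v\in S}N(\kappa_v)$ is conjugate to $t$. Hence, for any subgroup $U'$ of $\prod_{v\in S}N(\kappa_v)$ normalized by $T(\Fq)$,
\[\dim\rho^{T(\Fq)U'}=\frac{\dim\rho^{U'}}{q-1}+\frac1{(q-1)^2}\sum_{t\text{ not scalar}}\mathrm{tr}\,\rho(t).\]
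Compare the cases where $U'$ is $U$ and where it is the whole group. By \eqref{jacquet}, the split bundle contributes $c+(\dim\rho^U-\dim\rho^{N(\OO)})/(q-1)$.

There are $(|H^1(\HH)|-1)/(q-1)$ non-split bundles. So the type contributes in all
\[c+\frac{|H^1(\HH)|\dim\rho^U-\dim\rho^{N(\OO)}}{q-1}=c+\sum_{W\subseteq R}e_{R-W}\frac{|H^1(\HH(-W))|-1}{q-1},\]
which is $c+\Theta(\HH)$ by Serre duality. There are $mh^2$ types with $n<2m$, and \eqref{countF} follows from \eqref{Phi}. \qed

\subsection{Hitchin bundles: proof of \eqref{countM}}
Take $e_v=1$ for $v\in V$. A \emph{local datum} at $v\in S_{cr}$ is a matrix $Y_v\in M_2(\kappa_v)$ with characteristic polynomial $o_v$. At $v\in V$, it is a pair $(Y_v,L_v)$ with $L_v$ a line such that $\mathrm{Im}\,Y_v\subseteq L_v\subseteq\ker Y_v$. Write $\Tr$ for the traces from the residue fields to $\Fq$. Every family of local data satisfies
\begin{equation}\label{trace}
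\sum_{v\in R}\Tr(Y_{v,11}+Y_{v,22})=0.
\end{equation}

The number of local data at $v$ with a given lower left entry $y$ is
\begin{equation}\label{local}
q_v\,(1+e_v[y=0]).
\end{equation}
Indeed, if $y\neq0$, the entry $Y_{v,11}$ is arbitrary and determines the datum. If $y=0$ and $v\in S_{cr}$, then $Y_{v,11}$ is one of the $1+e_v$ roots of $o_v$ in $\kappa_v$, and $Y_{v,12}$ is arbitrary. If $y=0$ and $v\in V$, there are $q_v-1$ non-zero matrices with one line each, and the zero matrix with $q_v+1$ lines. Summing over $y$, we find $q_v(q_v+e_v)$ local data in all.

Let $Z(\E)$ be the number of pairs $(\varphi,(L_v))$ that make $\E$ into a stable triple. A stable triple has only scalar automorphisms. So $\E$ contributes $(q-1)Z(\E)/|\Aut\E|$ to $|M^1_V(o)(\Fq)|$.

\emph{Suppose that $\E$ is stable.} Then every triple on $\E$ is stable. The obstruction to finding $\varphi$ with residues $(Y_v)$ lies in $H^1(\mathcal End(\E)\otimes\Omega)=\mathrm{End}(\E)^\vee=\Fq$. It is the left-hand side of \eqref{trace}, so it vanishes. The solutions form a torsor under $H^0(\mathcal End(\E)\otimes\Omega)$, which has dimension $4g-3$. Hence $\E$ contributes $q^{4g-3+r}\prod_{v\in R}(q_v+e_v)$.

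\emph{Now fix a type $(\LL,\MM)$.} By the list of automorphism groups, its contribution is
\begin{equation}\label{avg}
\frac1{(q-1)|H^0(\HH)|}\sum_{\xi\in H^1(\HH)}Z(\E_\xi)=\frac{q^{g-1-n}}{q-1}\,\ov Z,
\end{equation}
where $\E_\xi$ is the extension of class $\xi$ and $\ov Z$ is the average of $Z(\E_\xi)$.

Cover $X$ by two affine open sets $U_0,U_1$ with $R\subset U_0-U_1$. Choose a subspace $\Xi\subset\Gamma(U_0\cap U_1,\HH)$ that maps isomorphically onto $H^1(\HH(-R))$. It maps linearly onto $H^1(\HH)$, so we may compute $\ov Z$ as an average over $\xi\in\Xi$. The bundle $\E_\xi$ is obtained by gluing two copies of $\LL\oplus\MM$ by $n(\xi)$. Its fibres at $R$ are thus identified with $\LL_v\oplus\MM_v$.

A field $\varphi$ on $\E_\xi$ is a pair of matrices $\left(\begin{smallmatrix}A_i&B_i\\C&D_i\end{smallmatrix}\right)$ on $U_i$, $i=0,1$, where $C$ is a global section of $\Omega\otimes\HH^{-1}(R)$ and
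\begin{equation}\label{glue}
A_1-A_0=\xi C,\qquad D_1-D_0=-\xi C,\qquad B_1-B_0=\xi(D_0-A_0)-\xi^2C.
\end{equation}
The triple is stable if and only if $\varphi$ does not preserve $\LL$, that is, if and only if $C\neq0$.

Fix $C\neq0$, and fix local data whose lower left entries are the residues of $C$. We count the solutions of \eqref{glue} with residues $(Y_v)$. Let $\langle\xi,C\rangle=\sum_{v\in U_0-U_1}\Tr\,\mathrm{res}_v(\xi C)$ be the pairing of Serre duality. Since $H^1(\Omega)=\Fq$ through the sum of residues, the first two equations can be solved if and only if, respectively,
\[\langle\xi,C\rangle=-\sum_{v\in R}\Tr\,Y_{v,11},\qquad\langle\xi,C\rangle=\sum_{v\in R}\Tr\,Y_{v,22}.\]
When they can be solved, each has $q^g$ solutions. By \eqref{trace} the two conditions are the same. As $C\neq0$, the linear form $\langle\cdot,C\rangle$ on $\Xi$ is non-zero, so the condition holds for a proportion $1/q$ of the $\xi$. The third equation always has $|H^0(\Omega\otimes\HH)|=q^{n+g-1}$ solutions, because $H^1(\Omega\otimes\HH)=0$. With \eqref{local}, this gives
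\[\ov Z=q^{-1}\,q^{2g}\,q^{n+g-1}\,q^r\sum_{C\neq0}\ \prod_{v\in R}\big(1+e_v[\mathrm{res}_vC=0]\big).\]
On expanding the product, the sum over $C$ becomes $(q-1)\Theta(\HH)$. So \eqref{avg} equals $q^{4g-3+r}\Theta(\HH)$, and \eqref{countM} follows from \eqref{Phi}. \qed

\section{Proof of the main theorem}\label{final}
\subsection{Functions of Lefschetz type}
We first study how the terms of Theorem \ref{main} depend on $k$. Put
\[U_k(t)=\prod_{v\in S_{u,k}}(t^{\deg v}-1)=\det\big(t-\Fr^k\mid\mathbb Q^{\ov S_u}\big).\]
When $S_u\neq\emptyset$, the definitions give
\begin{equation}\label{U}
U_k(1)=0,\qquad U_k'(1)=\alpha(k),\qquad U_k(-1)=2(-1)^{|\ov S_u|}\beta(k),\qquad U_k(0)=\gamma(k).
\end{equation}

\begin{lemm}\label{periodic}
The functions $\alpha,\beta,\gamma,\omega,b,c,\frac12(c\pm b)$ and $\frac12(c\alpha\pm b\beta)$ are of Lefschetz type. If $|\ov S_r|$ is odd, then $b=0$ and $c/2$ is of Lefschetz type.
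\end{lemm}
\begin{proof}
Write $U_k(t)=(t-1)\prod_i(t-\zeta_i^k)$, where the $\zeta_i$ are roots of unity. By \eqref{U},
\[\alpha(k)=\prod_i(1-\zeta_i^k),\qquad\beta(k)=\prod_i(1+\zeta_i^k),\qquad\gamma(k)=(-1)^{|\ov S_u|}\prod_i\zeta_i^k .\]
Expanding the products, we see that $\gamma$ and $\frac12(\alpha\pm\beta)$ are of Lefschetz type. Hence so are $\alpha$, $\beta$ and $\omega$. Next, $\frac12(c(k)\pm b(k))$ is the trace of $\Fr^{*k}$ on the $(\pm1)$-eigenspace of $\sigma$ in $\mathbb Q^{P_\RR}$. This settles $\frac12(c\pm b)$, $b$ and $c$. Moreover,
\[\frac{c\alpha\pm b\beta}2=\frac{c+b}2\cdot\frac{\alpha\pm\beta}2+\frac{c-b}2\cdot\frac{\alpha\mp\beta}2 .\]

By the definition of $S_r$, we can choose one eigenvalue at each $x\in\ov S_r$ in a $\tau$-invariant way. For $\varepsilon\in P_\RR$, consider the parity of the number of $x\in\ov S_r$ at which $\varepsilon_x$ is the chosen eigenvalue. This parity is preserved by $\Fr^*$. If $|\ov S_r|$ is odd, it is reversed by $\sigma$. In that case $b=0$, and $c/2=\frac12(c+b)$.
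\end{proof}

Let $\lambda_1,\dots,\lambda_{2g}$ be the Weil numbers of $X$, with $\lambda_i\lambda_{i+g}=q$. Put $P_k(t)=\prod_i(1-\lambda_i^kt)$, so that $\Pic(k)=P_k(1)$. We use one more classical result, a consequence of Siegel's mass formula \cite{HN,DR}:
\begin{equation}\label{HN}
\nu(k)=P_k(1)\,\frac{P_k(q^k)-q^{gk}P_k(1)}{(q^k-1)(q^{2k}-1)} .
\end{equation}

\begin{lemm}\label{lefPhi}
The functions $\Phi_k(Q_k)/\Pic(k)$ and $\Pic^{(2)}(k)/\Pic(k)$ are of Lefschetz type.
\end{lemm}
\begin{proof}
Let $\Lambda^\pm\subset\mathbb Q^{\widetilde S}$ be the eigenspaces of the involution that exchanges the two eigenvalues at each point. On $\Lambda^+$, the map $\tau^k$ is a permutation with one cycle of length $\deg v$ for each $v\in S_{cr,k}$. On $\Lambda^-$ it is a signed permutation with the same cycles, and the cycle of $v$ has sign $e_v$. Since $t^j+e_v=(t^{2j}-1)/(t^j-e_v)$, we get
\[Q_k(t)=U_k(t)\,\frac{\det(t^2-\tau^k\mid\Lambda^+)}{\det(t-\tau^k\mid\Lambda^-)} .\]
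Expanding in powers of $t^{-1}$ shows that the coefficients of $Q_k$ are of Lefschetz type.

The functions $s_j(k)$ are of Lefschetz type, being the coefficients of $P_k(t)/(1-t)(1-q^kt)$. The numerator of the fraction in \eqref{HN} is $\prod_{i=1}^gA_i-\prod_{i=1}^gB_i$, where
\[A_i=1-(\lambda_i^k+\lambda_{i+g}^k)q^k+q^{3k},\qquad B_i=q^k-(\lambda_i^k+\lambda_{i+g}^k)q^k+q^{2k}.\]
Each difference $A_i-B_i$ equals the denominator. Hence $\nu(k)/\Pic(k)=\sum_i\prod_{j<i}A_j\prod_{j>i}B_j$, which is of Lefschetz type. This proves the first assertion.

Finally, $\Pic^{(2)}(k)/\Pic(k)=\frac12(P_k(1)+P_k(-1))$ is the sum of the elementary symmetric functions of even degree in the $\lambda_i^k$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
We begin with $k=1$. Expanding the product that defines $U_1$ in two ways gives
\[U_1(t)=\sum_{V\subseteq S_u}(-2)^{|S_u-V|}\prod_{v\in V}(t^{\deg v}+1)=\sum_{V\subseteq S_u}(-1)^{|S_u-V|}\,t^{\deg V}.\]
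We have $Q_1=Q_{cr}U_1$. So the first expansion and \eqref{countM} give $\Higg_\RR(1)=\Phi(Q_1)$.

Next, combine Proposition \ref{cuspdim}, Theorem \ref{rank} and \eqref{countF}. The terms $mch^2$ cancel, and so do the terms $\frac12[r\text{ odd}]\delta ch$. We are left with
\[\mathcal N(V)=\Phi\big(Q_{cr}\,t^{\deg V}\big)-\frac{2g-2+r}2\,ch^2-\frac{1-(-1)^r}4\,b\,\Pic(2)-[V=\emptyset]\,\delta ch ,\]
where $r=|\ov S_{cr}|+\deg V$. We insert this in \eqref{mobius} and use the second expansion of $U_1$. This gives the case $k=1$ of the formula
\begin{equation}\label{uniform}
\begin{split}
|E_2(\RR)^{\Fr^{*k}}|=\Phi_k(Q_k)&-\frac{c(k)}2\Big((2g-2+|\ov S_{cr}|)\,U_k(1)+U_k'(1)\Big)\Pic(k)^2\\
&-\frac{b(k)}4\Big(U_k(1)-(-1)^{|\ov S_{cr}|}U_k(-1)\Big)\Pic(2k)-\delta\,c(k)\,U_k(0)\,\Pic(k).
\end{split}
\end{equation}

For general $k$, apply the case $k=1$ to the curve $X_k$, whose Frobenius is $\Fr^k$. If $v'\in S_{cr,k}$ lies above $v$, then $e_{v'}=e_v^{[\kappa_{v'}:\kappa_v]}$. So $o_v$ splits over $\kappa_{v'}$ exactly when $e_{v'}=1$, and $o$ remains a residue datum on $X_k$. This proves part (1), and it proves \eqref{uniform} for all $k$.

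Part (2) is a restatement of \eqref{uniform}. Indeed, $\Pic(2k)=2\Pic^{(2)}(k)-\Pic(k)^2$, and Lemma \ref{periodic} gives $(-1)^{|\ov S_{cr}|}b=(-1)^{|\ov S_c|}b$. If $S_u=\emptyset$, then $U_k=1$, and the terms subtracted in \eqref{uniform} add up to
\[\frac c2(2g-2+|\ov S_{cr}|)\Pic^2+[\,|\ov S_c|\text{ odd}\,]\;b\,\Big(\Pic^{(2)}-\frac12\Pic^2\Big)+\delta c\,\Pic .\]
This gives (i), (iii) and (iv). If $S_u\neq\emptyset$, then by \eqref{U} they add up to
\[\frac{c\alpha+\epsilon b\beta}2\,\Pic^2-\epsilon b\beta\,\Pic^{(2)}+\delta c\gamma\,\Pic,\qquad\epsilon=(-1)^{|\ov S_c|+|\ov S_u|}.\]
This gives (v) and (vi). It also gives (ii), because $b=c$ when $S_{cr}=\emptyset$.

In each case, the coefficients of $\Pic$, $\Pic^2$ and $\Pic^{(2)}$ in $\Err$ are of Lefschetz type by Lemma \ref{periodic}. In (iii) and (iv), note that the integer multiplying $c/2$ is even unless $|\ov S_r|$ is odd. By Lemma \ref{lefPhi}, the quotient $|E_2(\RR)^{\Fr^{*k}}|/\Pic(k)$ is therefore of Lefschetz type. Its values are rational algebraic integers, hence integers. This proves Corollary \ref{cor}. Since $\Pic$ is of Lefschetz type, part (3) follows as well. \qed

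\end{document}
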